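\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
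\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\colim}{colim}

\title{Ambidexterity without truncation and the universality of twisted spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz proved that spans of $m$-finite spaces form the free $m$-semiadditive $\infty$-category. We remove the finiteness and truncation hypotheses. For any class $\cP$ of spaces closed under extensions and path spaces, the free $\infty$-category in which $\cP$-indexed limits and colimits exist and commute consists of spans twisted by the algebraic $K$-theory of the pointed spaces in $\cP$. Ordinary spans are free exactly when this $K$-theory vanishes. It vanishes for the class of all spaces, while for spaces with finite homotopy groups it is $\Sigma\bigoplus_p K(\FF_p)$. The universal property is proved in the parametrized setting, where it extends a theorem of Cnossen, Lenz and Linskens to untruncated maps.
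\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of \textbf{ambidexterity} of Hopkins and Lurie \cite{HL} compares the colimit and the limit of a diagram indexed by a space $X$. The comparison map for $X$ is built from the inverses of the comparison maps for the path spaces of $X$. This recursion terminates when $X$ is truncated, and for $m$-finite spaces it leads to the notion of an $m$-semiadditive $\infty$-category. Harpaz \cite[Theorem 4.1]{Har} identified the free $m$-semiadditive $\infty$-category with colimits indexed by $n$-finite spaces, for $m\le n$: it consists of the spans of $n$-finite spaces whose backward leg is $m$-truncated. Cnossen, Lenz and Linskens extended this to locally truncated classes of maps in an $\infty$-topos \cite{CLL1}, and then to suitable pairs of classes with truncated intersection \cite{CLL2}. A related universal property for truncated classes is proved in \cite{CKN}. Truncation is a hypothesis in all of these results.

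The property in question can be stated without recursion. By \cite{CLL1}, an $\infty$-category is $m$-semiadditive if and only if limits and colimits indexed by $m$-finite spaces exist and commute with each other. Let us call a class of spaces \textbf{regular} if it contains the point, and contains the total space of a fibration whenever it contains the base and the fibers. Fix regular classes $\cP\subseteq\cI$ such that $\cP$ is closed under path spaces. We say that an $\infty$-category $\cD$ is \textbf{$(\cI,\cP)$-semiadditive} if it has $\cI$-indexed colimits and $\cP$-indexed limits, and the former commute with the latter. One example is the $\infty$-category $\Span(\cI,\cP)$ of spans in $\cI$ whose backward leg has fibers in $\cP$. It is natural to ask whether this is always the free example.

To see what may go wrong, take a space $X\in\cP$ with a point $x$, and consider the endofunctor $\theta_X(d)=\colim_X x_*d$ of $\cD$, where $x_*$ is right Kan extension. These functors measure the difference between colimits and limits, and they are multiplicative in fiber sequences. Thus $\theta_X$ is inverse to $\theta_{\Omega X}$, which forces it to be trivial when $X$ is truncated. In general we only learn that it depends on the class of $X$ in $K(\cP_*)$, the algebraic $K$-theory space of the pointed spaces in $\cP$, formed with respect to \textbf{fiber} sequences.

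This suggests a modification of spans. For a map $p:Z\to X$ with fibers in $\cP$, let $T_p:Z\to K(\cP_*)$ send $z$ to the class of the fiber through $z$, pointed by $z$. We construct an $\infty$-category $\Span^K(\cI,\cP)$ of \textbf{twisted spans}. Its objects are pairs $(X,\xi)$ with $X\in\cI$ and $\xi:X\to K(\cP_*)$. A morphism from $(X,\xi)$ to $(Y,\eta)$ is a morphism $X\xleftarrow{p}Z\xrightarrow{f}Y$ of $\Span(\cI,\cP)$ together with a homotopy
\[ p^*\xi+T_p\simeq f^*\eta . \]
Writing $\Fun_\cI$ for functors that preserve $\cI$-indexed colimits, our main result reads as follows.

\begin{thm}\label{t:spaces}
The $\infty$-category $\Span^K(\cI,\cP)$ is $(\cI,\cP)$-semiadditive. Moreover:
\begin{enumerate}
\item For every $(\cI,\cP)$-semiadditive $\cD$, evaluation at $(\ast,0)$ is an equivalence
\[ \Fun_\cI(\Span^K(\cI,\cP),\cD)\xrightarrow{\ \simeq\ }\cD. \]
\item Every such $\cD$ carries a natural action of $K(\cP_*)$, and
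\[ \Fun_\cI(\Span(\cI,\cP),\cD)\simeq\cD^{hK(\cP_*)}. \]
\item $\Span(\cI,\cP)$ is the free $(\cI,\cP)$-semiadditive $\infty$-category on the object $\ast$ if and only if $K(\cP_*)$ is contractible.
\end{enumerate}
\end{thm}

We compute the obstruction for the most natural classes.

\begin{thm}\label{t:compute}\
\begin{enumerate}
\item $K(\cP_*)$ is contractible if every space in $\cP$ is truncated.
\item $K(\cP_*)$ is contractible if $\cP$ is the class of all spaces, or of all $\kappa$-small spaces for an uncountable regular cardinal $\kappa$.
\item If $\cP$ is the class of spaces all of whose homotopy sets and groups are finite, then $K(\cP_*)$ is the infinite loop space of $\Sigma\bigoplus_{p\text{ prime}}K(\FF_p)$. In particular $\pi_1K(\cP_*)\cong\mathbb{Q}^\times_{>0}$.
\end{enumerate}
\end{thm}

Part (1) recovers Harpaz's theorem. By (2), \emph{spans of arbitrary spaces form the free $\infty$-category in which all limits and colimits indexed by spaces exist and commute}. This applies, for example, to the $\infty$-category of presentable $\infty$-categories as a target (see \cite{BM}). By (3), the theorem for $m$-finite spaces becomes false if one keeps the finiteness of the homotopy groups and drops only the bound $m$.

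We deduce Theorem~\ref{t:spaces} from a parametrized statement (Theorems~\ref{t:main} and~\ref{t:sheaves}), which also contains the universal property of \cite[Theorem A]{CLL1}. The proof involves no induction on truncation. We resolve the span $\infty$-category by free cocompletions, which identifies functors out of it with coherent systems of transfer maps. In a semiadditive target such transfers turn out to be automatically universal, and the theorem reduces to the Yoneda lemma. As in \cite{Har}, the class indexing limits is contained in the class indexing colimits. We do not treat the non-nested pairs of \cite{CLL2}, nor their $(\infty,2)$-categorical universal property.

Several ingredients come from earlier work. The functors $\theta_X$ are related to Klein's dualizing spectrum \cite{Kle} and to twisted ambidexterity \cite{Cno}, and their multiplicativity is the standard argument for Thom twists \cite{Ayo}. The idea that $K$-theory measures the failure of arguments by induction on truncation is due to Dauser and Kuijper \cite{DK}, in the context of six-functor formalisms. The closest result is that of Fisher \cite{Fis}. Without truncation hypotheses, he describes in terms of $K$-theory the universal pair of functors satisfying an exchange law, and so obtains coherent twists and twisted norm maps. Our Proposition~\ref{p:fisher} is a case of his Theorem A, of which we give a short proof. Fisher also uses spans labelled by $K$-theory classes, in order to encode the functors of a six-functor formalism; our purpose is instead to determine the objects and mapping spaces of the free semiadditive $\infty$-category. The shape of our definition is borrowed from framed correspondences \cite{EHKSY}.

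\section{Preliminaries}

We enlarge the universe so that all $\infty$-categories under consideration are small. Fix an $\infty$-category $\cA$ with finite limits and wide subcategories $P\subseteq I\subseteq\cA$ which are stable under base change. We assume that $P$ is closed under diagonals, or equivalently that $g,gf\in P$ implies $f\in P$. We write $P_{/B}\subseteq I_{/B}$ for the corresponding full subcategories of $\cA_{/B}$, and $\ul X$ for the presheaf represented by $X$.

\subsection{Parametrized colimits}

An \textbf{$\cA$-category} is a functor $\cD:\cA^{\op}\to\Cat_\infty$, and we write $f^*=\cD(f)$. Consider Cartesian squares
\begin{equation}\label{e:square}
\begin{CD} X' @>{f'}>> X\\ @V{p'}VV @VV{p}V\\ Y' @>{f}>> Y\end{CD}
\end{equation}
in $\cA$. We say that $\cD$ is \textbf{$I$-cocomplete} if for $p\in I$ the functor $p^*$ has a left adjoint $p_!$ and the Beck--Chevalley maps $p'_!f'^*\to f^*p_!$ are equivalences. Dually, $\cD$ is \textbf{$P$-complete} if for $p\in P$ there are right adjoints $p_*$ satisfying base change. A natural transformation is \textbf{$I$-cocontinuous} if it commutes with the functors $p_!$ for $p\in I$. We write $\Fun_I(\cC,\cD)$ for the $\infty$-category of these and $\Map_I(\cC,\cD)$ for its maximal subgroupoid. For an $\infty$-category $J$ we put $\cD^J(B)=\Fun(J,\cD(B))$.

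\begin{define}
An $\cA$-category is \textbf{semiadditive} if it is $I$-cocomplete and $P$-complete, and the canonical map $f_!p'_*\to p_*f'_!$ is an equivalence for every square \eqref{e:square} with $f\in I$ and $p\in P$.
\end{define}

This is the biadjointability of \cite{CLL2}. For $I=P$ locally truncated it is the parametrized semiadditivity of \cite{CLL1}.

For a presheaf of spaces $N$ on $\cA$, with associated right fibration $\cN\to\cA$, put $\cL N(B)=\cN\times_\cA I_{/B}$. This is an $I$-cocomplete $\cA$-category, with $f^*$ given by pullback and $p_!$ by composition. The following is standard (cf.\ \cite{MW}).

\begin{lem}\label{l:free}
If $\cD$ is $I$-cocomplete, restriction along $N\to\cL N$ is an equivalence $\Fun_I(\cL N,\cD)\simeq\Fun(N,\cD)$. In particular $\Fun_I(\cL\ul X,\cD)\simeq\cD(X)$.
\end{lem}
\begin{proof}
Pass to Cartesian fibrations over $\cA$. Then $\cN$ is a coreflective subcategory of the total category of $\cL N$, and the counits $(X=X,\xi)\to(X\to B,\xi)$ are coCartesian edges over maps in $I$. A functor over $\cA$ is therefore a relative left Kan extension from $\cN$ exactly when it preserves coCartesian edges over $I$, and all such extensions exist. By base change, such a functor preserves Cartesian edges if and only if its restriction to $\cN$ does. Now apply \cite[Proposition 4.3.2.15]{HTT}.
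\end{proof}

\subsection{Bisimplicial spaces and spans}\label{s:bisimplicial}

We call the first direction of a bisimplicial space $\XX$ horizontal and the second vertical. Let $\cat(\XX)$ be the $\infty$-category associated with the diagonal of $\XX$. The functor $\cat$ preserves colimits and finite products, and sends $\Delta^{n,m}$ to $[n]\times[m]$. We use two facts about it.

First, presheaves on $\cat(\XX)$ correspond, by pullback, to maps $\MM\to\XX$ which are right fibrations in each of the two directions. Indeed, both notions take colimits in $\XX$ to limits, and they agree for $\XX=\Delta^{n,m}$.

Second, let $\XX$ be a double Segal space and let $\XX^{\mathrm{rev}}$ be obtained by reversing its vertical direction. Let $Q(\XX)$ be the simplicial space whose $k$-simplices are the diagrams $(x_{ij})_{0\le i\le j\le k}$ in $\XX$ with vertical edges $x_{ij}\to x_{i,j-1}$, horizontal edges $x_{ij}\to x_{i+1,j}$, and squares of $\XX$ as $2$-cells. Then $\cat(\XX^{\mathrm{rev}})$ is naturally the $\infty$-category associated with $Q(\XX)$. This is \cite[Theorem 1.1]{RS}, which extends a theorem of Liu and Zheng.

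Let $\cC$ be one of $\cA$, $\cA_{/B}$, $\cA_{B/}$ and $I_{/B}$. We define $\EE(\cC)_{n,m}$ to be the space of diagrams $[n]\times[m]\to\cC$ whose vertical maps lie in $P$ and whose squares are Cartesian, and we put $\EE=\EE(\cA)$. For fixed $m$ we obtain the $\infty$-category $\EE_m(\cC)$ of \textbf{chains} $X_0\to\dots\to X_m$ of maps in $P$, with Cartesian transformations as morphisms. Evaluation at $m$ is a right fibration $\EE_m(\cC)\to\cC$. The simplicial space $Q(\EE(I_{/B}))$ is Barwick's $\infty$-category \cite{Bar17} of spans in $I_{/B}$ with backward leg in $P$. We denote it by $\Span(B)$.

\subsection{Colimits in $\infty$-categories of spans}

Let $\MM\to\EE$ be a horizontal right fibration, that is, a simplicial $\infty$-category $\MM_\bullet$ over $\EE_\bullet$ for which each $\MM_m\to\EE_m$ is a right fibration. Equivalently, $\MM$ is a presheaf on the $\infty$-category $\Delta_\EE$ of all chains, in which a morphism $X'_\bullet\to X_\bullet$ is a map $\alpha$ in $\Delta$ together with a Cartesian transformation $X'_\bullet\to\alpha^*X_\bullet$.

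\begin{const}\label{c:span}
Let $M_m$ be the presheaf on $\cA$ classifying the right fibration $\MM_m\to\EE_m\to\cA$. Since $P\subseteq I$ we have
\[ \cL M_m(B)\simeq\MM_m\times_{\EE_m}\EE_m(I_{/B}). \]
Thus an object of the total category of $\cL M_m$ is an object of $\MM_m$ together with a cone $X_\bullet\to B$ of maps in $I$ under its chain. These total categories form a simplicial object over $\cA$. The simplicial operators preserve Cartesian edges, which are given by pullback, and coCartesian edges over $I$, which only change the cone. So $\cL M_\bullet$ is a simplicial object in $I$-cocomplete $\cA$-categories and $I$-cocontinuous functors. We define
\[ \Span^{\MM}=\int^{[m]\in\Delta}\cL M_m\times[m]^{\op}, \]
the coend being formed objectwise in $\Cat_\infty$. In other words,
\[ \Span^\MM(B)=\cat\big((\MM\times_\EE\EE(I_{/B}))^{\mathrm{rev}}\big). \]
In particular $\Span^\EE=\Span$. A point $\xi\in M_0(X)$ gives an object $e_\xi=(X=X,\xi)$ of $\Span^\MM(X)$.
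\end{const}

\begin{lem}\label{l:end}
The $\cA$-category $\Span^\MM$ is $I$-cocomplete. If $\cD$ is $I$-cocomplete then
\[ \Map_I(\Span^\MM,\cD)\simeq\int_{[m]\in\Delta}\Map_I(\cL M_m,\cD^{[m]^{\op}}). \]
As a functor of the presheaf $\MM$ on $\Delta_\EE$, this takes colimits to limits.
\end{lem}
\begin{proof}
The coend commutes with products by a fixed $\infty$-category, so it is a $2$-functor on simplicial $\infty$-categories. It therefore preserves the adjunctions $p_!\dashv p^*$ and their Beck--Chevalley equivalences. For the same reason $\cL M_0\to\Span^\MM$ is $I$-cocontinuous. It is also essentially surjective, so a functor out of $\Span^\MM$ is $I$-cocontinuous if and only if its restriction to $\cL M_0$ is. In that case so are all the induced functors $\cL M_m\to\cD^{[m]^{\op}}$. This gives the formula. The last claim follows from Lemma~\ref{l:free}, since $\MM\mapsto M_m$ preserves colimits.
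\end{proof}

\section{Ambidexterity and $K$-theory}

\subsection{Universal transfers}

Let $\cD$ be $I$-cocomplete and let $p:X\to Y$ be in $P$. A \textbf{transfer} over $p$ is a map $u:e\to p_!d$ with $e\in\cD(Y)$ and $d\in\cD(X)$. It can be pulled back to a transfer $f^*e\to p'_!f'^*d$ over $p'$. It can also be composed with a transfer $d\to s_!d'$ to give a transfer over $ps$. We call $u$ \textbf{universal} if it induces an equivalence $\Map(d,d')\to\Map(e,p_!d')$ for every $d'\in\cD(X)$. Universal transfers are closed under composition.

\begin{define}
We say that $\cD$ \textbf{has universal transfers} if for every $p\in P$ the functor $p_!$ has a left adjoint $p^\flat$, and universal transfers are stable under base change. The second condition says that the canonical maps $p'^\flat f^*\to f'^*p^\flat$ are equivalences.
\end{define}

We will show that this condition is equivalent to semiadditivity. Let $P_{X//X}$ be the $\infty$-category of retractions $X\xrightarrow{s}V\xrightarrow{r}X$ with $r\in P$. It is pointed and has finite limits. For $p:X\to Y$ in $P$ it contains the object
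\[ T_p=(X\xrightarrow{\ \delta\ }X\times_YX\xrightarrow{\ \pi_1\ }X). \]

\begin{lem}\label{l:twist}
Let $\cD$ be a pseudofunctor from $(P_{/B})^{\op}$ to a $2$-category, such that every $p^*$ has a left adjoint $p_!$.
\begin{enumerate}
\item Suppose every $p^*$ has a right adjoint $p_*$, and $f_!p'_*\simeq p_*f'_!$ for all Cartesian squares in $P_{/B}$. Then every $p_!$ has a left adjoint.
\item Suppose every $p_!$ has a left adjoint $p^\flat$, and $p'^\flat f^*\simeq f'^*p^\flat$ for all Cartesian squares in $P_{/B}$. Then $p^\flat\simeq\tau_p\,p^*$ with $\tau_p$ invertible. In particular $p^*$ has the right adjoint $p_!\tau_p$.
\end{enumerate}
\end{lem}
\begin{proof}
For $V\in P_{X//X}$ put $\theta(V)=r_!s_*$ in case (1) and $\tau(V)=s^*r^\flat$ in case (2). A fiber sequence $V'\xrightarrow{j}V\xrightarrow{g}V''$ is a Cartesian square $gj\simeq s''r'$. It gives, respectively,
\begin{align*}
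\theta(V)&\simeq r''_!g_!j_*s'_*\simeq r''_!s''_*r'_!s'_*=\theta(V'')\theta(V'),\\
\tau(V)&\simeq s'^*j^*g^\flat r''^\flat\simeq s'^*r'^\flat s''^*r''^\flat=\tau(V')\tau(V'').
\end{align*}
Apply this to $\Omega V\to0\to V$ and $\Omega^2V\to0\to\Omega V$. We find that $\theta(\Omega V)$ has both a left and a right inverse, one of which is $\theta(V)$. So $\theta(V)$ is invertible, and likewise $\tau(V)$. Finally, the base change of $p$ along itself gives
\[ p_!\simeq p_!\pi_{2*}\delta_*\simeq p_*\theta(T_p),\qquad
p^\flat\simeq\delta^*\pi_2^*p^\flat\simeq\tau(T_p)p^* \]
in cases (1) and (2) respectively. Both claims follow.
\end{proof}

The next lemma takes the place of induction on the truncation level.

\begin{lem}\label{l:rigid}
Suppose that $\cD$ has universal transfers. Let $\cU$ be a collection of transfers which is stable under base change and has the following property: for every $u:e\to p_!d$ in $\cU$ and every section $s$ of $p$, there is a transfer $u':d\to s_!d'$ in $\cU$ such that the composite $e\to d'$ is an equivalence. Then every member of $\cU$ is universal.
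\end{lem}
\begin{proof}
Write $\hat u:p^\flat e\to d$ for the adjunct of $u$, so that $u$ is universal if and only if $\hat u$ is an equivalence. The base change of $u\in\cU$ along $p$ is a transfer over $\pi_1$ with adjunct $\pi_2^*\hat u$. Using the section $\delta$ of $\pi_1$ we find $u'\in\cU$ such that
\[ \hat u'\circ\delta^\flat\pi_2^*\hat u \]
is an equivalence. By Lemma~\ref{l:twist}(2) the functor $\delta^\flat\pi_2^*\simeq\tau_\delta$ is an equivalence. Hence $\hat u$ has a left inverse. As $u\in\cU$ was arbitrary, $\hat u'$ also has a left inverse. But the displayed equivalence shows that $\hat u'$ has a right inverse. So $\hat u'$ is an equivalence, and therefore so is $\hat u$.
\end{proof}

\begin{prop}\label{p:criterion}
An $I$-cocomplete $\cA$-category is semiadditive if and only if it has universal transfers. Every $I$-cocontinuous functor between semiadditive $\cA$-categories preserves universal transfers and commutes with $p_*$ for $p\in P$.
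\end{prop}
\begin{proof}
Let $\KK$ be the $2$-category of arrows, and squares commuting up to specified isomorphism, in the homotopy $2$-category of $\infty$-categories. A $1$-morphism of $\KK$ has a left (right) adjoint if and only if its two components do and the corresponding mate of its square is invertible \cite{Kel}. A $2$-morphism is invertible if its components are. We view a natural transformation $F:\cC\to\cC'$ of functors $(P_{/Y})^{\op}\to\Cat_\infty$ as a pseudofunctor to $\KK$.

Suppose that $\cD$ is semiadditive, and let $f:Y'\to Y$ be any map. The transformation $f^*:\cD\to\cD(-\times_YY')$ commutes with all $p_!$ and $p_*$, so Lemma~\ref{l:twist}(1) applies to it in $\KK$. Hence $p_!$ has a left adjoint in $\KK$. This means that $p^\flat$ exists and commutes with $f^*$, as required.

Next let $F:\cC\to\cC'$ commute with all $p_!$, where $\cC$ and $\cC'$ have universal transfers over the base $P_{/Y}$. The images under $F$ of universal transfers satisfy the hypotheses of Lemma~\ref{l:rigid}, because a universal transfer over an identity map is an equivalence. So $F$ commutes with all $p^\flat$. Lemma~\ref{l:twist}(2), applied in $\KK$, now shows that the $p_*$ exist and that $F$ commutes with them.

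If $\cD$ has universal transfers, take $F=f^*$ to see that $\cD$ is $P$-complete. For $f\in I$ take $F=f_!:\cD(-\times_YY')\to\cD$, which is natural by base change and commutes with all $p_!$. This shows that $\cD$ is semiadditive. Taking $F$ to be an $I$-cocontinuous functor gives the last claim.
\end{proof}

\subsection{Twists}

Put $\cE=\cat(\EE)$. Horizontal and vertical edges give functors $h:\cA\to\cE$ and $v:P\to\cE$, and taking the diagonal of a grid gives a retraction $\pi:\cE\to\cA$ of $h$.

For a pointed $\infty$-category $\cC$ with finite limits, let $S_m\cC$ be the space of diagrams $(A_{ij})_{0\le i\le j\le m}$ in $\cC$ with $A_{ii}\simeq0$ and all squares Cartesian. It is equivalent to the space of sequences $A_{0m}\to\dots\to A_{mm}=0$. The space $K(\cC)=\Omega|S_\bullet\cC|$ is the Waldhausen $K$-theory of $\cC^{\op}$. We define presheaves on $\cA$ by
\[ BK(X)=|S_\bullet P_{X//X}|,\qquad K(X)=\Omega BK(X). \]

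\begin{prop}[cf.\ {\cite[Theorem A]{Fis}}]\label{p:fisher}
The functor $\pi:\cE\to\cA$ is a right fibration, classified by $BK$, and $h$ is the base point. For $p:X\to Y$ in $P$ we have $v(p)\simeq h(p)\circ[T_p]$, where $[T_p]\in K(X)$ is viewed as an automorphism of $X$ in the fiber of $\pi$.
\end{prop}
\begin{proof}
If $\cC$ is $\cA_{/Y}$ or $\cA_{X/}$, the diagonal of $\EE(\cC)$ is the base change of the diagonal of $\EE$ along $\cC\to\cA$. Base change along a left or right fibration preserves colimits of $\infty$-categories, so $\cat\EE(\cC)\simeq\cE\times_\cA\cC$.

Let $f:Y\to Z$ be a map. Both functors in the adjunction $\cA_{/Y}\rightleftarrows\cA_{/Z}$ preserve $P$ and pullbacks, and the naturality squares of the unit and counit are Cartesian. A natural transformation with Cartesian naturality squares induces a map $\EE(\cC)\times\Delta^{1,0}\to\EE(\cC')$, and hence a natural transformation after applying $\cat$. We obtain a unit and a counit for functors
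\[ \cE\times_\cA\cA_{/Y}\rightleftarrows\cE\times_\cA\cA_{/Z}. \]
The triangle identities hold on objects, so this is an adjunction. Its counit at $Z$ is $h(f)$. Thus for each $g:X\to Y$, composition with $h(f)$ identifies the fiber of $\Map_\cE(X,Y)\to\Map_\cA(X,Y)$ over $g$ with the fiber of $\Map_\cE(X,Z)\to\Map_\cA(X,Z)$ over $fg$. That is, $h(f)$ is $\pi$-Cartesian.

If $f\in P$ then the unit and counit have components in $P$. We may then use $\Delta^{0,1}$ instead of $\Delta^{1,0}$, and conclude that $v(f)$ is $\pi$-Cartesian. These two kinds of edges generate $\cE$, so every morphism is $\pi$-Cartesian. As $h$ is an essentially surjective section, $\pi$ is a right fibration.

Its fiber over $X$ is the classifying space of $\cE\times_\cA\cA_{X/}$, which is the realization of $[m]\mapsto|\EE_m(\cA_{X/})|$. The formula $A_{ij}=Y_i\times_{Y_j}X$ defines a simplicial map
\[ |\EE_\bullet(\cA_{X/})|\to S_\bullet P_{X//X}, \]
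natural in $X$. Since $\EE_m(\cA_{X/})$ is a right fibration over an $\infty$-category with initial object $X$, its classifying space is its fiber over $X$. This fiber is $S_mP_{X//X}$, so the map is a levelwise equivalence. It sends the horizontal edge $X\to Y$ to a constant path and the vertical edge $X\to Y$ to the $1$-simplex $T_p$.
\end{proof}

\begin{define}
A \textbf{twist} is a presheaf $M$ on $\cE$. Its \textbf{underlying presheaf} is $h^*M$, and we write $M(X)$ for its values, $f^*=M(hf)$ and $p^\flat=M(vp)$. We put $\Span^M=\Span^\MM$, where $\MM\to\EE$ is the corresponding right fibration in both directions.
\end{define}

The terminal twist gives $\Span$. By Proposition~\ref{p:fisher}, the twist represented by the terminal object $\ast\in\cA$ has underlying presheaf $K$, and satisfies $p^\flat\xi\simeq p^*\xi+[T_p]$. We denote this twist by $K$ as well.

\begin{prop}\label{p:span}
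Let $M$ be a twist. The space of objects of $\Span^M(B)$ is the space of pairs $(X\in I_{/B},\ \xi\in M(X))$. The space of morphisms from $(X,\xi)$ to $(Y,\eta)$ is the space of spans $X\xleftarrow{p}Z\xrightarrow{f}Y$ over $B$, with $p\in P$, equipped with a path $p^\flat\xi\simeq f^*\eta$. The $\cA$-category $\Span^M$ is semiadditive.
\end{prop}
\begin{proof}
A $k$-simplex of $Q(\MM\times_\EE\EE(I_{/B}))$ is a $k$-simplex $(X_{ij})$ of $\Span(B)$ together with a point of $\lim_{i\le j}M(X_{ij})$. The zigzag $j-i\le1$ is cofinal in the indexing poset of $(X_{ij})$, so this simplicial space inherits the Segal condition from $\Span(B)$. It inherits completeness as well, since over a degenerate span all morphisms are degenerate. The description now follows from \S\ref{s:bisimplicial}.

We check the criterion of Proposition~\ref{p:criterion}. Let $q:B'\to B$ be in $P$, let $e=(X,\xi)\in\Span^M(B)$, and let $q':X'=X\times_BB'\to X$ be the projection. Put $d=(X',q'^\flat\xi)\in\Span^M(B')$. The span $X\leftarrow X'=X'$ is a transfer $e\to q_!d$.

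Now let $d'=(Y,\eta)\in\Span^M(B')$. In a morphism $e\to q_!d'$, the map $Z\to Y$ makes $Z$ an object over $B'$. So the backward leg factors uniquely as $p=q'p'$ with $p'$ a map over $B'$. We have $p\in P$ if and only if $p'\in P$, and then $p^\flat\xi\simeq p'^\flat q'^\flat\xi$. Hence composition with our transfer identifies morphisms $d\to d'$ with morphisms $e\to q_!d'$, and the transfer is universal. Its base changes have the same form.
\end{proof}

\section{The universal property of twisted spans}

We can now state the parametrized form of our main result.

\begin{thm}\label{t:main}
For every semiadditive $\cA$-category $\cD$ there is a twist $\cD^\flat$, natural in $\cD$ and with underlying presheaf $\cD^\simeq$, with the following property. For every twist $M$ there is a natural equivalence
\[ \Map_I(\Span^M,\cD)\simeq\Map(M,\cD^\flat), \]
which on underlying presheaves sends $F$ to the map $\xi\mapsto F(e_\xi)$. In particular, evaluation at $(\ast,0)$ is an equivalence
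\[ \Fun_I(\Span^K,\cD)\xrightarrow{\ \simeq\ }\cD(\ast), \]
so that $\Span^K$ is the free semiadditive $\cA$-category on one object.
\end{thm}

To begin with, let $\cD$ be merely $I$-cocomplete. By Lemma~\ref{l:end} there is a presheaf $\NN\cD$ on $\Delta_\EE$, natural in $\cD$, such that
\begin{equation}\label{e:nerve}
\Map_I(\Span^\MM,\cD)\simeq\Map(\MM,\NN\cD)
\end{equation}
for all presheaves $\MM$ on $\Delta_\EE$. We compute it by taking $\MM$ representable.

A vertical edge $\xi'\to\xi$ of $\MM$ over $p:X\to Y$ is an object of $\cL M_1(Y)$. It thus determines a \textbf{tautological transfer} $e_\xi\to p_!e_{\xi'}$ in $\Span^\MM$. Degenerate edges give identities, vertical $2$-simplices exhibit compositions of these transfers, and squares exhibit their base changes.

\begin{lem}\label{l:nerve}
Evaluation on tautological transfers identifies the value of $\NN\cD$ at a chain $X_0\xrightarrow{p_1}\cdots\xrightarrow{p_n}X_n$ with the space of objects $d_a\in\cD(X_a)$, $0\le a\le n$, together with transfers $d_a\to p_{a!}d_{a-1}$, $1\le a\le n$. The structure maps of $\NN\cD$ forget, compose and pull back transfers, and insert identities. On chains of length $0$ it is the presheaf $\cD^\simeq$.
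\end{lem}
\begin{proof}
Let $\MM$ be represented by the chain. Then
\[ \MM_m=\coprod_{\alpha:[m]\to[n]}(\EE_m)_{/\alpha^*X_\bullet},\qquad
\cL M_m\simeq\coprod_{\alpha:[m]\to[n]}\cL\ul{X_{\alpha(m)}}. \]
The summands of $\cL M_\bullet$ form a contravariant functor on $\Delta_{/[n]}$, and this functor inverts the maps that preserve the last vertex. The localization of $\Delta_{/[n]}$ at these maps is $[n]$, via $\alpha\mapsto\alpha(m)$. So the summands come from a functor $G$ on $[n]^{\op}$ with $G(a)=\cL\ul{X_a}$.

The transition functor $G(a)\to G(a-1)$ sends the generator to $p_{a!}$ of the generator. Under the equivalences $\Fun_I(G(a),\cD)\simeq\cD(X_a)$ of Lemma~\ref{l:free}, it therefore induces $p_{a!}:\cD(X_{a-1})\to\cD(X_a)$.

Regard $[a]$ as the initial segment of $[n]$. The co-Yoneda lemma gives
\[ \cL M_m\simeq\int^{a\in[n]}G(a)\times\Hom([m],[a]), \]
naturally in $m$. Interchanging coends, we obtain
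\[ \Span^\MM\simeq\int^{a\in[n]}G(a)\times[a]^{\op}. \]
As $[n]$ is freely generated by its spine, an $I$-cocontinuous functor from this to $\cD$ consists of diagrams $\gamma_a:[a]^{\op}\to\cD(X_a)$ together with equivalences $\gamma_a|_{[a-1]^{\op}}\simeq p_{a!}\gamma_{a-1}$. Given $\gamma_{a-1}$, the choice of $\gamma_a$ is the choice of an object $d_a=\gamma_a(a)$ and a map $d_a\to p_{a!}d_{a-1}$. This map is the image of the tautological transfer.

The structure maps are as stated because an $I$-cocontinuous functor commutes with composition and base change of transfers. For $n=0$ we have $\Span^\MM\simeq\cL\ul{X_0}$ naturally in $X_0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\UU\cD\subseteq\NN\cD$ consist of the components on which all transfers are universal. By Proposition~\ref{p:criterion} and Lemma~\ref{l:nerve} this is a subpresheaf, natural in $\cD$. Every object is the source of a contractible space of universal transfers over a given map in $P$. Hence $\UU\cD(X_0\to\dots\to X_n)\to\cD(X_n)^\simeq$ is an equivalence. So $\UU\cD\to\EE$ is a right fibration in both directions, and it defines a twist $\cD^\flat$ with underlying presheaf $\cD^\simeq$.

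Let $M$ be a twist. In view of \eqref{e:nerve}, it suffices to show that every map $\MM\to\NN\cD$ factors through $\UU\cD$. Let $\cU$ be the collection of transfers that are images of vertical edges of $\MM$. It is stable under base change, since $\MM\to\EE$ is a horizontal right fibration. Let $\xi'\to\xi$ be a vertical edge over $p$, and let $s$ be a section of $p$. Then $s\in P$. Since $\MM\to\EE$ is a vertical right fibration, the edge extends to a $2$-simplex $\xi''\to\xi'\to\xi$ over the chain $(s,p)$. The composite edge lies over an identity map and is therefore degenerate, so its transfer is an equivalence. Lemma~\ref{l:rigid} now shows that all members of $\cU$ are universal, as required.

For $M=K$, the Yoneda lemma in $\cE$ gives $\Map_I(\Span^K,\cD)\simeq\cD(\ast)^\simeq$. Applying this to the semiadditive $\cA$-categories $\cD^{[n]}$ proves the last assertion.
\end{proof}

\section{Applications}

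\subsection{Sheaves}

Let $a$ be a left exact localization of the $\infty$-category of presheaves on $\cA$, possibly the identity. We call its local objects \textbf{sheaves}, and we call an $\cA$-category $\cD$ a sheaf if all the presheaves $\Map([n],\cD)$ are sheaves. We assume that $\Span$ is a sheaf.

A map $N\to N'$ is \textbf{local} if it is the base change of $aN\to aN'$. By left exactness, $a$-equivalences are stable under base change, the local maps are the maps right orthogonal to them, and a map is local as soon as its base changes to representable presheaves are.

By Proposition~\ref{p:fisher}, a twist is the same as a map of presheaves with target $BK$, the underlying presheaf being the fiber over the base point. The twist $K$ corresponds to $\ast\to BK$. We write $aK$ for the twist $\ast\times_{aBK}BK\to BK$, whose underlying presheaf is the sheafification of $K$.

\begin{thm}\label{t:sheaves}
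The semiadditive $\cA$-category $\Span^{aK}$ is a sheaf, and for every semiadditive sheaf $\cD$ evaluation at $(\ast,0)$ is an equivalence $\Fun_I(\Span^{aK},\cD)\simeq\cD(\ast)$. The untwisted $\Span$ has this universal property if and only if $aK\simeq\ast$.
\end{thm}
\begin{proof}
For the first claim it suffices to show that $\Span^{aK}\to\Span$ is local on objects and on arrows. Consider an object $X$ of $\Span(B)$. The corresponding base change is the presheaf $B'\mapsto aK(X\times_BB')$ over $\ul B$. This is the direct image along $\ul X\to\ul B$ of the local map $\ul X\times aK\to\ul X$. It is local because base change preserves $a$-equivalences. For arrows we obtain a fiber product of three such presheaves.

Since $BK(X)$ is connected, every map $\ul X\to BK$ factors through the base point. So a twist whose underlying presheaf is a sheaf, such as $\cD^\flat$, is local over $BK$. The map $\ast\to\ast\times_{aBK}BK$ is an $a$-equivalence, and therefore
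\[ \Map(aK,\cD^\flat)\simeq\Map(K,\cD^\flat)\simeq\cD(\ast)^\simeq. \]
The universal property follows from Theorem~\ref{t:main}, applied to all $\cD^{[n]}$.

Finally, $\Span$ is semiadditive, and $\Span^{aK}\to\Span$ is $I$-cocontinuous and preserves the generator. So $\Span$ is free if and only if this functor is an equivalence. Its fiber over $B\in\Span(B)$ is $aK(B)$. Conversely, if $aK\simeq\ast$ then $aK$ is the terminal twist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spaces}]
Let $\cA$ be the $\infty$-category of spaces, and let $I$ and $P$ consist of the maps with fibers in $\cI$ and $\cP$ respectively. Put $aN(X)=\Map(X,N(\ast))$. Then sheaves of $\infty$-categories are the functors $\Fun(-,\cD)$, and they form an $\infty$-category equivalent to $\Cat_\infty$. As Kan extensions are computed fiberwise, such a sheaf is semiadditive exactly when $\cD$ is $(\cI,\cP)$-semiadditive, and $\Fun_I$ corresponds to $\Fun_\cI$.

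By straightening, $\Span(B)\simeq\Fun(B,\Span(\cI,\cP))$, so $\Span$ is a sheaf. Moreover $aK(X)=\Map(X,K(\cP_*))$. We define $\Span^K(\cI,\cP)=\Span^{aK}(\ast)$. Proposition~\ref{p:span} shows that it is $(\cI,\cP)$-semiadditive and has the description given in the introduction. Parts (1) and (3) are now Theorem~\ref{t:sheaves}.

For (2), restrict the twists $(\cD^{[n]})^\flat$ to the fiber $BK(\ast)$ of $\pi$. As $n$ varies they form a local system of complete Segal spaces with value $\cD$, that is, an action of $K(\cP_*)$ on $\cD$. These twists are local over $BK$, so their sections over $BK$ agree with their sections over $BK(\ast)$. Now apply Theorem~\ref{t:main} to the terminal twist.
\end{proof}

\subsection{Vanishing of the twist}

We use the standard properties of the $K$-theory of pointed $\infty$-categories with finite limits \cite{Bar16}. It is a connective spectrum, it commutes with filtered colimits, and it is additive in fiber sequences of left exact functors. In particular $\Omega$ induces $-1$. So $K(\cC)\simeq K(\cC[\Omega^{-1}])$, where $\cC[\Omega^{-1}]$ is the stable $\infty$-category $\colim(\cC\xrightarrow{\Omega}\cC\xrightarrow{\Omega}\cdots)$.

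\begin{proof}[Proof of Theorem~\ref{t:compute}(1) and (2)]
In case (1) every object is killed by a power of $\Omega$, so $\cP_*[\Omega^{-1}]\simeq0$. In case (2) the functor $W(X)=\colim_nX^n$ preserves $\cP_*$ and is left exact. It satisfies $W\simeq\Id\times W$, so the identity of $K(\cP_*)$ is null.
\end{proof}

Say that $p:X\to Y$ is \textbf{locally truncated} if the sieve on $Y$ over which $p$ becomes truncated is sent to an equivalence by $a$.

\begin{cor}
If every map in $P$ is locally truncated, then $\Span$ is the free semiadditive sheaf on one object.
\end{cor}
\begin{proof}
Let $P^t\subseteq P$ consist of the truncated maps. Then $P^t_{X//X}[\Omega^{-1}]\simeq0$, so $|S_\bullet P^t_{X//X}|$ is contractible. The inclusion of presheaves $S_mP^t_{-//-}\to S_mP_{-//-}$ is an $a$-equivalence, since its base change to any representable is a finite intersection of sieves inverted by $a$. Hence $aBK\simeq\ast$, and Theorem~\ref{t:sheaves} applies.
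\end{proof}

Taking $\cA$ to be an $\infty$-topos, sheaves to be limit preserving functors, and $I=P$ to be a local class, we recover \cite[Theorem A]{CLL1}.

\subsection{Spaces with finite homotopy groups}

We start with an elementary example in which limits and colimits commute without being equivalent.

\begin{example}
Let $\cI=\cP$ consist of the spaces $X$ whose homotopy sets and groups are finite, of order bounded by a constant depending only on $X$. To a pointed space in $\cP$ attach the sequence
\[ N\longmapsto\sum_{n=1}^N(-1)^n\log|\pi_nX|, \]
taken modulo bounded sequences. By the long exact sequence this is additive in fiber sequences, so it is defined on $\pi_0K(\cP_*)$. It does not vanish on $X=\prod_{n\ge1}K(\mathbb{Z}/2,2n)$. Let $p:X\to\ast$ be the projection. In $\Span^K(\cI,\cP)$ the constant $X$-indexed diagram on $(\ast,0)$ has colimit $(X,0)$. Since $p_*p^*\simeq p_!p^\flat$ by Lemma~\ref{l:twist}, its limit is $(X,T_p)$. These two objects are not equivalent.
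\end{example}

When the bound on the orders is dropped, the obstruction moves to higher degrees. To compute it we use the following form of the localization theorem. From here on $K$ denotes the connective spectrum.

\begin{lem}\label{l:local}
Let $F:\cC\to\cC'$ be a left exact functor of pointed $\infty$-categories with finite limits which is a localization, and let $\cC_0=F^{-1}(0)$. Then $K(\cC_0)\to K(\cC)\to K(\cC')$ is a cofiber sequence.
\end{lem}
\begin{proof}
A filtered colimit of localizations is a localization. So after inverting $\Omega$ we have an exact localization of stable $\infty$-categories with kernel $\cC_0[\Omega^{-1}]$. This is a Verdier sequence \cite[Appendix A]{CDH}, and $K$-theory takes Verdier sequences to cofiber sequences \cite[Theorem 6.1]{HLS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compute}(3)]
Let $\cV^{\mathrm{cn}}$ be the $\infty$-category of connective spectra with finite homotopy groups. Its finite limits are connective covers of limits of spectra, so $\Omega^\infty:\cV^{\mathrm{cn}}\to\cP_*$ is left exact. We show in Steps 1--3 that it is an equivalence on $K$-theory.

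Let $\cV$ be either $\cV^{\mathrm{cn}}$ or $\cP_*$. For $c\ge0$, let $\cT_c$ consist of the towers $\dots\to X_1\to X_0$ in $\cV$ such that $X_n$ is $(n-c)$-connective and $X_{n+1}\to X_n$ is $(n+c)$-truncated. Put $\cT=\bigcup_c\cT_c$, and let $\cZ\subseteq\cT$ consist of the towers with $X_0\simeq\ast$. Call a sequence $(G_n)$ \textbf{narrow} if for some $c$ every $G_n$ is $(n-c)$-connective and $(n+c)$-truncated. Let $\cG$ be the $\infty$-category of narrow sequences. Note that $\cZ$ consists exactly of the narrow towers with $X_0\simeq\ast$. All of $\cT$, $\cZ$ and $\cG$ are closed under finite limits.

\emph{Step 1.} The functor $\cT_c\to\cV$ given by $X_\bullet\mapsto X_0$ has the fully faithful right adjoint $X\mapsto(\tau_{\ge n-c}X)_n$. Passing to the union, $\cT\to\cV$ is a localization. By Lemma~\ref{l:local}, $K(\cV)$ is the cofiber of $K(\cZ)\to K(\cT)$.

\emph{Step 2.} Let $\gr:\cT\to\cG$ send a tower to the sequence of fibers of $X_{n+1}\to X_n$. We claim that it is an equivalence on $K$-theory. Define $\sigma:\cG\to\cT$ by $\sigma(G)_n=\prod_{j\ge n}G_j$, with the inclusions as transition maps. Then $\gr\circ\sigma\simeq\Omega$. Define left exact endofunctors of $\cT$ by
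\[ R(X)_n=\prod_{j\ge0}X_{\max(j,n)},\qquad R'(X)_n=\prod_{j\ge0}X_{\max(j+1,n)}. \]
All these products have finite homotopy groups, because the connectivity of the factors tends to infinity. We have $R\simeq\Id\times R'$, while the transition maps of $X$ give a fiber sequence $\sigma\circ\gr\to R'\to R$. By additivity $\sigma\circ\gr$ induces $-1$, which proves the claim. Hence $K(\cV)$ is the cofiber of $K(\cZ)\to K(\cG)$, compatibly with $\Omega^\infty$.

\emph{Step 3.} Let $\cH$ be $\cZ$ or $\cG$. For $N\ge1$ let $\cH^N$ be the $\infty$-category of narrow towers, respectively sequences, indexed by $n\ge N$. The restriction $\cH\to\cH^N$ has a fully faithful right adjoint, given by extension by $\ast$. Each object of its kernel is killed by a power of $\Omega$. So Lemma~\ref{l:local} gives $K(\cH)\simeq K(\colim_N\cH^N)$.

By the Freudenthal theorem, $\Omega^\infty$ is an equivalence from spectra to pointed spaces with homotopy concentrated in degrees $[k,l]$ whenever $k\ge2$ and $l\le2k-2$. For fixed $c$, the interval $[n-c,n+1+c]$ is of this kind for all large $n$. It follows that $\Omega^\infty$ induces an equivalence on $\colim_N\cH^N$. Together with Step 2 this gives $K(\cV^{\mathrm{cn}})\simeq K(\cP_*)$.

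\emph{Step 4.} Let $\Sp^b_f\subseteq\Sp^+_f$ be the $\infty$-categories of bounded, respectively bounded below, spectra with finite homotopy groups. The functor $\tau_{\ge0}:\Sp^+_f\to\cV^{\mathrm{cn}}$ is a left exact localization, and inverting $\Omega$ on its kernel gives $\Sp^b_f$. So there is a cofiber sequence
\[ K(\Sp^b_f)\to K(\Sp^+_f)\to K(\cV^{\mathrm{cn}}). \]
The exact endofunctor $W=\bigoplus_{n\ge0}\Sigma^{2n}$ of $\Sp^+_f$ satisfies $W\simeq\Id\oplus\Sigma^2W$, so the middle term vanishes. By the theorem of the heart \cite{Bar15}, the first term is the $K$-theory of the category of finite abelian groups. By d\'evissage \cite{Qui} this is $\bigoplus_pK(\FF_p)$. Therefore
\[ K(\cP_*)\simeq\Sigma\bigoplus_pK(\FF_p), \]
and its fundamental group is $\bigoplus_p\mathbb{Z}\cong\mathbb{Q}^\times_{>0}$.
\end{proof}

\end{document}
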